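\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\hP}{\widehat{\P}}
\newcommand{\hG}{\widehat{\G}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\cond}[1]{\textup{\textbf{(#1)}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
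\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Default times, immersion and non arbitrage: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Default modeling, random times, enlargements of filtrations, immersion, equivalent change of measure, deflators, Jacod's hypothesis.}

\begin{abstract}
We characterize the random times for which the $(H)$ hypothesis holds under some equivalent probability measure, and we find all such measures. We also characterize the random times for which the martingales of the reference filtration have a common deflator, after the default as well as before it. In particular, a density hypothesis of Jacod's type turns out to be necessary. No assumption is made on the filtration or on the random time, and the results extend to several defaults with marks.
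\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine which default times are compatible with the immersion property up to an equivalent change of measure, and which ones are compatible with the absence of arbitrage. Let $\GG$ be the progressive enlargement of a filtration $\FF$ with a random time $\tau$. Let $\cI(\P)$ be the set of probability measures $\Q\sim\P$ under which all $\FF$-martingales are $\GG$-martingales. Coculescu, Jeanblanc and Nikeghbali \cite{CJN} showed that the condition $\cI(\P)\neq\emptyset$ rules out arbitrage in $\GG$. Their main result (Theorem 6.2 of the 2008 preprint) describes the measures $\Q\in\cI(\P)$ through a factorization $d\Q/d\P=FH$. It assumes that $\P$ itself belongs to $\cI(\P)$, that $\tau$ avoids the $\FF$-stopping times and, for the necessity, that a square integrability condition holds. It does not say when $\cI(\P)$ is empty. Partial results on that question are in Li and Rutkowski \cite[Section 7]{LR}.

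Later work has concentrated on the weaker condition of no unbounded profit with bounded risk (NUPBR). Up to time $\tau$, its stability was characterized by Aksamit, Choulli, Deng and Jeanblanc \cite{ACDJ1} and by Acciaio, Fontana and Kardaras \cite{AFK}. After $\tau$, the criteria we know of concern special classes, such as honest times \cite{FJS,ACDJ2}. For initial enlargements, those of \cite{AFK,CCF} take Jacod's density hypothesis \cite{Jac} as a standing assumption. For a general enlargement of a filtration with the martingale representation property, Song \cite{SongDrift} has a necessary and sufficient condition. It is expressed through the $\GG$-drifts of the $\FF$-martingales, which must first be shown to exist and be computed.

We give criteria, valid for every random time and on the whole time axis, which involve only the conditional law of $\tau$. They compare this law with the dual optional projection $A$ of $\I_{\{\tau\le t\}}$. Their simplest instance is a complete market with continuous prices, on a horizon $T$ such that $\P(\tau>T|\F_T)>0$. There,
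\begin{align*}
\text{NUPBR holds in }\GG&\iff \P(\tau\in dt|\F_T)\ll dA_t\ \text{ on }[0,T],\\
\text{a local martingale measure exists in }\GG&\iff \P(\tau\in dt|\F_T)\sim dA_t\ \text{ on }[0,T].
\end{align*}
Absolute continuity with respect to an adapted increasing process was introduced as a modeling assumption by Li and Rutkowski \cite{LR} and studied by Song \cite{SongDiff}. One of our conclusions is that it is forced by the absence of arbitrage.

Section \ref{sec:na} presents the non arbitrage conditions, and section \ref{sec:basic} collects the tools on random times, which we allow to carry a mark. In section \ref{sec:imm} we describe $\cI(\P)$ without any of the three assumptions of \cite{CJN} (Theorem \ref{thm:all}), and we decide when it is empty (Theorem \ref{thm:exist}). After a study of martingales beyond the default time (section \ref{sec:after}), we characterize the existence of deflators (section \ref{sec:defl}). Section \ref{sec:multi} extends the results to several defaults.

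\section{Non arbitrage conditions}\label{sec:na}

We work on a filtered probability space $(\Omega,\G,\FF,\P)$ satisfying the usual assumptions, with $\F_\infty=\bigvee_t\F_t$. In this section $\GG$ and $\HH$ are any filtrations which contain $\FF$ and satisfy the usual assumptions. Martingales are c\`adl\`ag, $M$ is a local martingale if $M-M_0$ is one, $M^\sigma$ is $M$ stopped at $\sigma$, and ``positive'' means strictly positive.

By Br\'emaud and Yor \cite{BY}, each of the following is equivalent to $\Q\in\cI(\P)$, for $\Q\sim\P$:
\begin{itemize}
\item $\E^\Q[F|\G_t]$ is $\F_t$-measurable for all $t$ and all bounded $\F_\infty$-measurable $F$;
\item $\Q(G|\F_\infty)$ is $\F_t$-measurable for all $t$ and all $G\in\G_t$.
\end{itemize}
In particular, $\cI(\P)$ is stable under changes of measure with a positive $\F_\infty$-measurable density (Jeulin and Yor \cite{JY}).

\begin{defn}
Let $Y$ be a positive c\`adl\`ag $\HH$-adapted process with $Y_0=1$. It is an \emph{$(\FF,\HH)$-deflator} if $YM$ is an $\HH$-local martingale for every bounded $\FF$-martingale $M$. It is an \emph{$(\FF,\HH)$-supermartingale deflator} if $YM$ is an $\HH$-supermartingale for every bounded nonnegative $\FF$-martingale $M$.
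\end{defn}

\begin{lem}\label{lem:L}
Let $Y$ be a positive $\HH$-local martingale with $Y_0=1$. Let $\cL(Y)$ be the vector space of processes $U$ such that $YU$ is an $\HH$-local martingale.
\begin{enumerate}[(i)]
\item If $U\in\cL(Y)$, $\sigma$ is an $\HH$-stopping time and $\theta$ is $\mathcal H_\sigma$-measurable, then $U^\sigma$ and $\theta(U-U^\sigma)$ belong to $\cL(Y)$. A process which is locally in $\cL(Y)$ is in $\cL(Y)$.
\item A nonnegative element of $\cL(Y)$ which starts from $0$ vanishes.
\item Let $U^n\in\cL(Y)$ be bounded processes converging to $U$, uniformly on compacts in probability. If $\E|U_0|<\infty$ and $-c\le U^n\le U+c$ for a constant $c$, then $U\in\cL(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $YU^\sigma=(YU)^\sigma+U_\sigma(Y-Y^\sigma)$. Part (ii) holds because $YU$ is a nonnegative supermartingale. For (iii), let $\sigma$ be such that $Y^\sigma$ is a uniformly integrable martingale. Then so is $(YU^n)^\sigma$, and $\E[(YU^n)_{\rho\wedge\sigma}]=\E[U^n_0]$ for every bounded stopping time $\rho$. By Fatou's lemma $(YU)_{\rho\wedge\sigma}$ is integrable. Dominated convergence gives $\E[(YU)_{\rho\wedge\sigma}]=\E[U_0]$, so $(YU)^\sigma$ is a martingale.
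\end{proof}

Applying (iii) to $\E[M_\infty\wedge n|\F_t]$, for a nonnegative uniformly integrable martingale $M$, and then localizing, we see that a deflator $Y$ makes $YM$ a local martingale for \emph{every} $\FF$-local martingale $M$. Hence the existence of a deflator is invariant under equivalent changes of measure. Indeed, if $e$ and $E$ are the density processes of the new measure in $\FF$ and $\HH$, then $Ye/E$, normalized at time $0$, is a deflator for it.

Let now $S$ be an $\mathbb R^d$-valued $\FF$-semimartingale of discounted prices. Denote by $\Theta(\FF,\P)$ and $\Theta(\GG,\P)$ its sets of equivalent local martingale measures in the two filtrations. The market is \emph{complete} if there is $\P^*\in\Theta(\FF,\P)$ such that every $(\FF,\P^*)$-martingale is of the form $M_0+\int H\,dS$. We say that NUPBR holds in $\GG$ if $S$ is a $\GG$-semimartingale and, for each $T<\infty$, the values at $T$ of the nonnegative processes $1+\int H\,dS$, with $H$ $\GG$-predictable, are bounded in probability. By Takaoka and Schweizer \cite{TS}, this is equivalent to the existence of a positive $\GG$-local martingale $Y$ such that $YS$ is a $\sigma$-martingale. The next statement is essentially known (see \cite{BJ,CJN,SongDrift}).

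\begin{prop}\label{prop:complete}
In a complete market, $\Theta(\GG,\P)\ne\emptyset$ if and only if $\cI(\P)\ne\emptyset$, and NUPBR holds in $\GG$ if and only if there is an $(\FF,\GG)$-deflator.
\end{prop}

\begin{proof}
We may take $\P=\P^*$. If $\cI(\P)\neq\emptyset$, it contains a measure which agrees with $\P$ on $\F_\infty$, and this measure is in $\Theta(\GG,\P)$. If $Y$ is a deflator, $YS$ is a local martingale and NUPBR holds.

For the converses, let $M=M_0+\int H\,dS$ be an $\FF$-martingale bounded by $1$. Let $M^n$ be $M_0+\int H\I_{\{|H|\le n\}}dS$, stopped when its modulus first exceeds $2$. Its jumps are bounded by $2$, so $|M^n|\le4$, and $M^n\to M$ uniformly in probability. If $\Q\in\Theta(\GG,\P)$, the $M^n$, and therefore $M$, are $(\GG,\Q)$-martingales. Thus $\E^\Q[M_\infty|\G_t]=M_t$ and $\Q\in\cI(\P)$. If NUPBR holds, take $Y$ as above with $Y_0=1$. Then $Y(4+M^n)$ is a nonnegative $\sigma$-martingale, hence a local martingale \cite{AS}, and $M\in\cL(Y)$ by Lemma \ref{lem:L} (iii).
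\end{proof}

We shall also use a condition which refers to no particular market. A \emph{long-only wealth process} is a process $V$ with $V_0=1$ and
\[
V_t=\sum_{j=1}^k\theta_{ij}M^j_t\qquad\text{for }\sigma_i\le t\le\sigma_{i+1}.
\]
Here $0=\sigma_0\le\dots\le\sigma_n=\infty$ are $\GG$-stopping times, $M^1,\dots,M^k$ are bounded nonnegative $\FF$-martingales, and $\theta_{ij}\ge0$ is $\G_{\sigma_i}$-measurable. If $Y$ is an $(\FF,\HH)$-supermartingale deflator and $\HH\supset\GG$, optional sampling gives
\begin{equation}\label{eq:budget}
\E[Y_TV_T]\le1.
\end{equation}

\section{Basic facts about marked random times}\label{sec:basic}

Let $\tau$ be a random time with values in $[0,\infty]$. Let $X$ be a random variable with values in a Polish space $\X$, which is revealed at time $\tau$ (a recovery rate, for instance). Put
\[
\U=([0,\infty)\times\X)\cup\{\partial\},\qquad |(t,x)|=t,\qquad|\partial|=\infty,\qquad \U_t=\{u:|u|\le t\}.
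\]
The \emph{marked time} $\xi$ equals $(\tau,X)$ if $\tau<\infty$ and $\partial$ otherwise. Let $\cU$ be the Borel $\sigma$-field of $\U$, and $\cU_t$ the $\sigma$-field on $\U$ generated by the Borel subsets of $\U_t$. The enlarged filtration is
\[
\G_t=\bigcap_{s>t}\F_s\vee\xi^{-1}(\cU_s),\qquad \G_\infty=\F_\infty\vee\sigma(\xi).
\]
If $\X$ is a point, this is the usual progressive enlargement and we identify $\U$ with $[0,\infty]$. If $\tau=0$, it is the initial enlargement with $X$.

Following Song \cite{SongDiff}, we use the space $(\Omega\times\U,\F_\infty\otimes\cU)$, the filtration $\hG_t=\bigcap_{s>t}\F_s\otimes\cU_s$ and the map $\phi(\omega)=(\omega,\xi(\omega))$. We have $\G_t=\phi^{-1}(\hG_t)$, and $|u|$ is a $(\hG_t)$-stopping time. On $\{|u|>t\}$, a set of $\hG_t$ coincides with $\Gamma\times\U$, where $\Gamma\in\F_t$ is its section at $\partial$. Let $\hO$ be the $\sigma$-field which is the product of the $\FF$-optional $\sigma$-field with $\mathcal B(\X)$ on $\{|u|<\infty\}$, and is $\F_\infty$ on $\Omega\times\{\partial\}$. We call $\hO$-measurable functions \emph{optional}.

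A \emph{random measure} is a kernel $\alpha$ from $(\Omega,\F_\infty)$ to $\U$ with $\E[\alpha(\U)]<\infty$. We write $\P\otimes\alpha$ for the measure $\P(d\omega)\alpha(\omega,du)$. Since $\cU$ is countably generated, $\P\otimes\alpha\ll\P\otimes\beta$ if and only if $\alpha\ll\beta$ a.s. We say that $\alpha$ is \emph{adapted} if $\alpha(D)$ is $\F_t$-measurable for all $t$ and all Borel $D\subset\U_t$.

\begin{lem}\label{lem:rm}
Let $\alpha$ and $\beta$ be adapted random measures.
\begin{enumerate}[(i)]
\item If $g\ge0$ is $\hG_t$-measurable, then $\int_{\U_t}g\,d\alpha$ is $\F_t$-measurable. So is $\int_\U g\,d\alpha$ if $\alpha(\U)=1$. If $h\geq0$ is optional and $\P\otimes\alpha$-integrable, then $h\alpha$ is adapted.
\item For every bounded $\FF$-martingale $M$ and $D\in\cU$, $\E[M_\infty\alpha(D)]=\E\int_DM_{|u|}\,\alpha(du)$.
\item If $\P\otimes\alpha$ and $\P\otimes\beta$ are equivalent on $\hO$, then $\alpha=h\beta$ a.s.\ for a positive optional $h$. If they agree on $\hO$, then $\alpha=\beta$ a.s.
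\end{enumerate}
\end{lem}

\begin{proof}
(i) By a monotone class argument, the integrals are $\F_s$-measurable for all $s>t$. An optional function is $\F_t\otimes\cU_t$-measurable on $\Omega\times\U_t$.

(ii) This is the optional projection formula \cite[VI.57]{DM} for the adapted increasing process $\alpha(D\cap\U_t)$.

(iii) Let $h$ be the Radon-Nikod\'ym derivative on $\hO$. The function $\I_D(u)M_{|u|}$ is optional. So (ii), applied to $\alpha$ and $h\beta$, gives $\E[M_\infty\alpha(D)]=\E[M_\infty(h\beta)(D)]$ for all $M$ and $D$.
\end{proof}

The following objects will be used throughout.
\begin{itemize}
\item The conditional laws $K$ and $K_t$ of $\xi$ given $\F_\infty$ and $\F_t$, and the law $\hP=\P\otimes K$ of $\phi$. We write $K^\Q$ for the conditional law of $\xi$ given $\F_\infty$ under $\Q$.
\item The dual optional projection $A$ of $\I_{[\tau,\infty)}$, with $A_{0-}=0$.
\item The dual optional projection $\nu$ of $\xi$, that is, the unique adapted random measure such that the probability $\Pi=\P\otimes\nu$ agrees with $\hP$ on $\hO$. Explicitly, $\nu(dt,dx)=q_t(dx)\,dA_t$ and $\nu(\{\partial\})=K(\{\partial\})$, where the optional kernel $q$ disintegrates $\hP|_{\hO}$ over its marginal on $\Omega\times[0,\infty)$.
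\item The Az\'ema supermartingale $Z_t=\P(\tau>t|\F_t)$, with $Z_{0-}=1$ and $Z_{\infty-}=Z_\infty=K(\{\partial\})$. We also set $\tZ=Z+\Delta A$ and $R=\inf\{t:Z_t=0\}$.
\end{itemize}
Recall from \cite[Chapter IV]{Jeu} that $\tZ$ and $Z_-$ are the optional and predictable projections of $\I_{[0,\tau]}$. Moreover $\tau\le R$, $Z=0$ on $[R,\infty)$, and $Z_->0$ on $[0,R)$. Both $K$ and $\nu$ are carried by $\{|u|\le R\}$.

\begin{lem}\label{lem:H}
A probability $\Q\sim\P$ belongs to $\cI(\P)$ if and only if $K^\Q$ is adapted.
\end{lem}

\begin{proof}
Use the second criterion of Br\'emaud and Yor. For the necessity, take $G=\{\xi\in D\}$ with $D\subset\U_t$. Conversely, if $G=\phi^{-1}(B)$ with $B\in\hG_t$, then $\Q(G|\F_\infty)=\int\I_B\,dK^\Q$ is $\F_t$-measurable by Lemma \ref{lem:rm} (i).
\end{proof}

Our criteria are built from the conditions below, and from one more which is stated in section \ref{sec:after}.
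\begin{itemize}
\item Condition \cond{E}: $K\sim\nu$ a.s.
\item Condition \cond{J}: for every $t<\infty$, $K_t\ll\nu$ on $\U_t$, a.s.
\item Condition \cond{S}: for every $t<\infty$, $\P(\tau>t|\F_\infty)>0$ a.s.\ on $\{Z_t>0\}$.
\item Condition \cond{Z}: the set $\{\tZ=0<Z_-\}$ is evanescent.
\end{itemize}
Condition \cond{Z} is the criterion of \cite{ACDJ1,AFK} for the stability of NUPBR up to $\tau$. Condition \cond{J} is the density hypothesis of \cite{LR,SongDiff}, with the reference process chosen to be $A$. It reduces to Jacod's hypothesis when $\tau=0$ and $\F_0$ is trivial. Condition \cond{S} says that the support of the conditional law of $\tau$ given $\F_\infty$ ends at the stopping time $R$.

\section{The equivalent measures under which immersion holds}\label{sec:imm}

We do not assume immersion under $\P$. When \cond{E} holds, we write $K=\kappa\nu$, where $\kappa=d\hP/d\Pi$ is positive.

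\begin{thm}\label{thm:all}
Let $\Q\sim\P$. Then $\Q\in\cI(\P)$ if and only if \cond{E} holds and
\begin{equation}\label{eq:factor}
\frac{d\Q}{d\P}\Big|_{\G_\infty}=F\,\frac{h(\xi)}{\kappa(\xi)},
\end{equation}
where $F$ is positive and $\F_\infty$-measurable with $\E[F]=1$, and $h$ is a positive optional function with $\int h\,d\nu=1$ a.s. In this case $K^\Q=h\nu$. Every such pair $(F,h)$ defines an element of $\cI(\P)$.
\end{thm}

\begin{proof}
The density of $\Q$ on $\G_\infty$ is $r\circ\phi$ for a positive measurable $r$. Put $F=\int r\,dK$. By Bayes' formula $K^\Q=(r/F)K$. Hence $\P\otimes K^\Q$ is equivalent to $\hP$, and its restriction to $\hO$ is equivalent to that of $\Pi$. If $\Q\in\cI(\P)$, Lemmas \ref{lem:H} and \ref{lem:rm} (iii) give $K^\Q=h\nu$ with $h$ positive and optional. So $K\sim\nu$, $\int h\,d\nu=1$ and $r\kappa/F=h$, which is \eqref{eq:factor}.

Conversely, $\E[h(\xi)/\kappa(\xi)|\F_\infty]=\int h\,d\nu=1$. Thus \eqref{eq:factor} is a probability density, and $K^\Q=(h/\kappa)K=h\nu$ is adapted.
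\end{proof}

If $\P\in\cI(\P)$, then $K=\nu$ and $\kappa=1$. We obtain the factorization of \cite{CJN}, with no avoidance or integrability assumption.

\begin{cor}
Suppose that immersion holds under $\P$, and let $\Q\sim\P$. Immersion holds under $\Q$ if and only if $d\Q/d\P=FH$ on $\G_\infty$, where $F>0$ is $\F_\infty$-measurable, $H=h(\xi)$ for a positive optional $h$, and $\E[H|\F_\infty]=1$. The factors $F$ and $H$ are unique.
\end{cor}

Without marks, the variables $h(\xi)$ are the $\F_\tau$-measurable ones, and the Az\'ema supermartingale under $\Q$ is $1-\int_{[0,t]}h_s\,dA_s$.

Theorem \ref{thm:all} does not yet tell whether $\cI(\P)$ is empty. The mass of $h\nu$ must be exactly $1$ on almost every path, while $h$ may not anticipate. We now determine when this can be arranged.

\begin{thm}\label{thm:exist}
For an arbitrary marked time, $\cI(\P)\ne\emptyset$ if and only if \cond{E}, \cond{S} and \cond{Z} hold.
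\end{thm}

\begin{proof}
Let $\Q\in\cI(\P)$. Condition \cond{E} holds by Theorem \ref{thm:all}. As $K^\Q$ is adapted, the processes attached to $\tau$ under $\Q$ are
\[
Z^\Q_t=K^\Q(|u|>t),\qquad A^\Q=1-Z^\Q,\qquad \tZ^\Q=Z^\Q_-.
\]
We have $\{Z_t>0\}=\{Z_t^\Q>0\}$ a.s.\ and $K^\Q\sim K$, which gives \cond{S}. By the section theorems, $\{\tZ=0\}$ is, up to evanescence, the largest optional set disjoint from $[0,\tau]$, and $\{Z_-=0\}$ is the largest such predictable set. These two sets are therefore the same under $\P$ and $\Q$. They coincide under $\Q$, whence \cond{Z}.

Assume now the three conditions. Let $a$ be the image of $\nu$ under $u\mapsto|u|$. It is carried by $[0,R]$, equals $dA$ on $[0,\infty)$, and $a(\{\infty\})=Z_\infty$. It suffices to construct an adapted random probability $b\sim a$ on $[0,\infty]$. Indeed, Lemma \ref{lem:rm} (iii) without marks then gives $b=ha$ with $h$ positive and optional, and Theorem \ref{thm:all} applies to $u\mapsto h_{|u|}$.

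Set $C=\{Z_{R-}=0\}$ and $R_n=\inf\{t:Z_t\le1/n\}$, so that $R_n\uparrow R$. On $C$ we have $R_n<R$ for all $n$. Outside $C$ we have $\inf_{t<R}Z_t>0$, so $R_n=R$ for large $n$. We claim that, a.s.,
\begin{equation}\label{eq:atom}
a(\{R\})=0\ \text{ on }C,\qquad a(\{R\})>0\ \text{ outside }C.
\end{equation}
Indeed, $\P(C\cap\{\tau=R\})\le\P(\tau>R_n)\le1/n$ for every $n$. So $K(|u|=R)=0$ on $C$, and \cond{E} gives the first assertion. Outside $C$, either $R=\infty$ and $a(\{R\})=Z_\infty>0$, or $R<\infty$ and $a(\{R\})=\tZ_R>0$ by \cond{Z}.

By \cond{S} at rational times and \cond{E}, a.s.\ $a((t,\infty])>0$ for all $t<R$. With \eqref{eq:atom}, this shows that $a((R_n,R))>0$ on $C$ for every $n$. We can therefore choose, inductively, integers $n_1<n_2<\cdots$ and constants $c_k>0$ such that
\[
\P\big(C\cap\{c_k\,a((R_{n_k},R_{n_{k+1}}])<1\}\big)\le2^{-k}.
\]
For $t<R$, define
\[
\Lambda_t=A_t+\sum_{k\ge1}c_k\big(A_{t\wedge R_{n_{k+1}}}-A_{t\wedge R_{n_k}}\big),\qquad\Lambda_{0-}=0.
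\]
The sum has finitely many nonzero terms, and $d\Lambda\sim dA$ on $[0,R)$. By the Borel-Cantelli lemma, $\Lambda_{R-}=\infty$ a.s.\ on $C$. Outside $C$, the number of nonzero terms is bounded in $t$, so $\Lambda_{R-}<\infty$.

Let $b$ be the adapted random probability given by $b((t,\infty])=e^{-\Lambda_t}\I_{\{t<R\}}$. It is carried by $[0,R]$. On $[0,R)$ it is equivalent to $d\Lambda$, since $x\mapsto e^{-x}$ is bi-Lipschitz on bounded intervals. Finally $b(\{R\})=e^{-\Lambda_{R-}}$ vanishes exactly on $C$. By \eqref{eq:atom}, $b\sim a$.
\end{proof}

\begin{ex}\label{ex:three}
Let $\X$ be a point. If $K(dt)=k_t\,dB_t$, with $B$ adapted and increasing and $k$ positive and measurable, then $dA={}^ok\,dB$, where ${}^ok$ is the optional projection of $k$. So \cond{E} holds. This applies in the three cases below.
\begin{enumerate}[(a)]
\item Let $\FF$ be generated by a Brownian motion $W$, and let $B$ be its local time at $0$. Then $\P(\tau>t|\F_\infty)>0$ for all $t$, so $\cI(\P)\ne\emptyset$, however $k$ depends on the future. Since $K$ is singular with respect to every deterministic law, no equivalent measure makes $\tau$ independent of $\F_\infty$.
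\item In the same filtration, let $K$ be uniform on $\{t\le1:W_t<0\}$. Condition \cond{Z} holds because optional processes are predictable. For $0<t<1$ we have $Z_t>0$, but $K((t,\infty])=0$ when $W>0$ on $[t,1]$. Only \cond{S} fails.
\item Let $\FF$ be the smallest filtration in which an exponential variable $\eta$ is a stopping time, and let $K$ be uniform on $[0,\eta]$. Then $R=\eta$ and \cond{S} holds, but $\tZ_\eta=0<Z_{\eta-}$. Only \cond{Z} fails.
\end{enumerate}
In Example \ref{ex:circle} only \cond{E} fails. Thus none of the three conditions can be omitted.
\end{ex}

\section{Some properties of martingales after the default time}\label{sec:after}

We now study the measure $\Pi$. It agrees with $\hP$ up to the default time, and under it the $\FF$-martingales keep their martingale property afterwards. We do not complete the filtration $(\hG_t)$, and we use the conventions of \cite{JS}. Almost sure statements are transferred between locally absolutely continuous measures on bounded time intervals, where the exceptional sets can be chosen in some $\hG_T$. For $W\in L^1(\Pi)$, let $\hW$ be the c\`adl\`ag martingale $\Pi[W|\hG_t]$. We write \cond{C} for the assumption that all $\FF$-martingales are continuous.

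\begin{lem}\label{lem:Pi}
\begin{enumerate}[(i)]
\item If $W=f(u)M_\infty$, with $f$ bounded and $M$ a bounded $\FF$-martingale, then $\hW_t=f(u)M_t$ for $t\ge|u|$.
\item For every $W\in L^1(\Pi)$, $\hW_{|u|}=\Pi[W|\hO]$ on $\{|u|<\infty\}$.
\item Under \cond{C}, $\hW$ has no jump after $|u|$.
\end{enumerate}
\end{lem}

\begin{proof}
For $B\in\hG_t$, the variable $\int_{\U_t}\I_Bf\,d\nu$ is $\F_t$-measurable. Its products with $M_\infty$ and $M_t$ thus have the same expectation, which proves (i). For these $W$, (iii) is clear. So is (ii), because $f(u)M_{|u|}$ is optional and optional functions are $\hG_{|u|}$-measurable. Such $W$ span a dense subspace of $L^1(\Pi)$, and Doob's inequality extends (ii) and (iii) to all $W$.
\end{proof}

The measures $\hP$ and $\Pi$ agree on the optional sets $\Gamma\times\{|u|>t\}$, $\Gamma\in\F_t$. On $\F_t\otimes\cU_t$ we have $\hP=\P\otimes K_t$. Hence \cond{J} holds if and only if $\hP\ll\Pi$ on $\hG_t$ for every $t$. In that case, let $p$ be the density process. We have
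\begin{equation}\label{eq:p1}
p_t=1\quad\text{for }t\le|u|,\qquad \Pi\text{-a.s.}
\end{equation}
For $t<|u|$, this follows from the form of the sets of $\hG_t$ on $\{|u|>t\}$. For $t=|u|\le T$, Lemma \ref{lem:Pi} (ii) gives $p_{|u|}=\Pi[p_T|\hO]=1$. After $|u|$, $p_t(u)$ is the conditional density of the marked time with respect to $\nu$. We write $p(\xi)$ for $p\circ\phi$; this process is $\P$-a.s.\ positive. Our last condition, which is meaningful under \cond{J}, is the following.
\begin{itemize}
\item Condition \cond{N}: $\Pi$-a.s., there is no $t$ with $p_t=0<p_{t-}$.
\end{itemize}
It is the analogue of the condition found in \cite{AFK} for initial enlargements.

The next lemma shows that a deflator acts on all $\Pi$-martingales after the default, and not only on those of $\FF$.

\begin{lem}\label{lem:param}
Assume \cond{J}, and let $Y$ be an $(\FF,\HH)$-deflator, where $\HH\supset\GG$. Let $W\in L^1(\Pi)$ be nonnegative, with $\hW_{|u|}$ bounded on $\{|u|<\infty\}$. Then the process
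\[
U^W_t=(\hW_t-\hW_{t\wedge|u|})\circ\phi
\]
belongs to $\cL(Y)$.
\end{lem}

\begin{proof}
If $W=f(u)M_\infty$, then $U^W=f(\xi)(M-M^\tau)$, which is in $\cL(Y)$ by Lemma \ref{lem:L} (i). By Doob's inequality and \cond{J}, convergence of $W$ in $L^1(\Pi)$ implies convergence of $U^W$, uniformly on compacts in $\P$-probability. A bounded $W$ is the limit of uniformly bounded linear combinations of products, so $U^W\in\cL(Y)$ by Lemma \ref{lem:L} (iii). In general, if $c$ bounds $\hW_{|u|}$, then $-c\le U^{W\wedge n}\le U^W+c$, and the same lemma applies again.
\end{proof}

\section{Deflators and the necessity of the density hypothesis}\label{sec:defl}

We begin by constructing a candidate deflator under \cond{J}. As in \cite{SongDiff}, we compare $\hP$ with the law of a Cox model. The model must be chosen so that the density does not jump to zero at $R$ when \cond{Z} holds.

Let $R'=R$ on $\{R<\infty,\ \Delta A_R>0\}$ and $R'=\infty$ elsewhere, and put
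\[
D_t=e^{-A_t}\I_{\{t<R'\}},\qquad D_{0-}=1.
\]
Then $Z_t>0$ implies $D_t>0$. The measures $-dD$ and $dA$ are equivalent on $[0,\infty)$, so $-dD=g\,dA$ for a positive optional process $g$. Define an adapted random probability $\alpha$ by $\alpha(du)=g_{|u|}\nu(du)$ on $\{|u|<\infty\}$ and $\alpha(\{\partial\})=D_\infty$. Let $\P^0=\P\otimes\alpha$. By Lemma \ref{lem:rm} (i), $\FF$-martingales are $(\hG_t)$-martingales under $\P^0$.

On $\{|u|<\infty\}$ we have $\P^0=g_{|u|}\Pi$. For $\Gamma\in\F_t$, the measures $\hP$ and $\P^0$ give to $\Gamma\times\{|u|>t\}$ the masses $\E[\I_\Gamma Z_t]$ and $\E[\I_\Gamma D_t]$. Thus, under \cond{J}, $\hP$ is locally absolutely continuous with respect to $\P^0$, with density process
\[
L_t=\frac{Z_t}{D_t}\,\I_{\{t<|u|\}}+\frac{p_t}{g_{|u|}}\,\I_{\{|u|\le t\}}.
\]
A density process is $\hP$-a.s.\ bounded away from $0$ on compacts \cite[III.3.5]{JS}. Our candidate is
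\begin{equation}\label{eq:Y}
Y=(L_0/L)\circ\phi .
\end{equation}
For a bounded $\FF$-martingale $M$, a bounded $(\hG_t)$-stopping time $\rho$ and $B\in\hG_\rho$, we have
\begin{equation}\label{eq:bayes}
\hP[\I_BM_\rho/L_\rho]=\P^0[\I_BM_\rho\I_{\{L_\rho>0\}}].
\end{equation}

\begin{thm}\label{thm:J}
For an arbitrary marked time, the following are equivalent:
\begin{enumerate}
\item condition \cond{J} holds;
\item there is an $(\FF,\GG)$-supermartingale deflator;
\item for every $T<\infty$, the values $V_T$ of the long-only wealth processes are bounded in probability.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Let $M\ge0$ be a bounded $\FF$-martingale, $s\le t$ and $B\in\hG_s$. Since $\{L_t>0\}\subset\{L_s>0\}$ $\P^0$-a.s., \eqref{eq:bayes} gives
\[
\hP[\I_BM_t/L_t]\le\P^0[\I_BM_t\I_{\{L_s>0\}}]=\P^0[\I_BM_s\I_{\{L_s>0\}}]=\hP[\I_BM_s/L_s].
\]
So $M/L$ is a $\hP$-supermartingale, and \eqref{eq:Y} is a supermartingale deflator.

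$(2)\Rightarrow(3)$ follows from \eqref{eq:budget}.

$(3)\Rightarrow(1)$. If \cond{J} fails at $T$, there is $B\in\F_T\otimes\mathcal B(\U_T)$ with $\Pi(B)=0$ and $\hP(B)=2\delta>0$. Fix $n$. Approximating $B$ for the measure $\Pi+\hP$, we find a finite Borel partition $(D_j)$ of $\U_T$ and sets $\Gamma_j\in\F_T$ such that $B'=\bigcup_j\Gamma_j\times D_j$ satisfies
\[
\Pi(B')\le n^{-2},\qquad\hP(B')\ge\delta.
\]
Put $m^j_t=\P(\Gamma_j|\F_t)$. Consider the investor who holds cash until $\tau$ and then, if $\xi\in D_j$, puts all the wealth in the martingale $m^j+1/n$. This is a long-only strategy, and
\[
V_T=\frac{\I_{\Gamma_j}+1/n}{\pi+1/n}\quad\text{on }\{\xi\in D_j\},\qquad\text{where }\pi=\sum_j\I_{D_j}(\xi)\,m^j_\tau.
\]
By the definition of $\nu$ and Lemma \ref{lem:rm} (ii),
\[
\E[\pi]=\sum_j\E\int_{D_j}m^j_{|u|}\,\nu(du)=\sum_j\E[\I_{\Gamma_j}\nu(D_j)]=\Pi(B')\le n^{-2}.
\]
Hence $\P(\pi>1/n)\le1/n$. On $\phi^{-1}(B')\cap\{\pi\le1/n\}$ we have $V_T\ge n/2$. So $\P(V_T\ge n/2)\ge\delta-1/n$, and (3) fails.
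\end{proof}

\begin{rem}
When \cond{J} fails, a single trade, made at the default time, thus produces unbounded profits. For $\tau=0$ and trivial $\F_0$, the theorem is a financial characterization of Jacod's hypothesis, in any filtration. For initial enlargements and continuous martingales, a related link between square integrable drifts and absolute continuity on the product space is due to Ankirchner, Dereich and Imkeller \cite{ADI}.
\end{rem}

\begin{thm}\label{thm:defl}
For an arbitrary marked time, the following are equivalent:
\begin{enumerate}
\item conditions \cond{J}, \cond{Z} and \cond{N} hold;
\item there is an $(\FF,\GG)$-deflator;
\item there is an $(\FF,\HH)$-deflator for some filtration $\HH\supset\GG$.
\end{enumerate}
In this case \eqref{eq:Y} is a deflator. Under \cond{C}, these properties are equivalent to \cond{J} alone.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Put $L_{0-}=1$. We first check that, $\P^0$-a.s., there is no $t$ with $L_t=0<L_{t-}$. For $t>|u|$ this is \cond{N}. For $t=|u|$ it follows from \eqref{eq:p1}. If $t<|u|$, we would have $Z_t=0<Z_{t-}$. Then $t=R$, and $\Delta A_R>0$ by \cond{Z}, so $t=R'$. This is excluded, since $|u|\le R'$ $\P^0$-a.s.

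Let $\sigma_n=\inf\{t:L_t<1/n\}$. By the above, $L>0$ on $[0,\sigma_n]$, $\P^0$-a.s. For every bounded stopping time $\rho$ and bounded $\FF$-martingale $M$, \eqref{eq:bayes} gives
\[
\hP[(M/L)_{\rho\wedge\sigma_n}]=\P^0[M_{\rho\wedge\sigma_n}]=\E[M_0].
\]
So $(M/L)^{\sigma_n}$ is a $\hP$-martingale. As $\sigma_n\to\infty$ $\hP$-a.s., \eqref{eq:Y} is a deflator.

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Let $Y$ be an $(\FF,\HH)$-deflator. It is a supermartingale deflator, so \cond{J} follows from \eqref{eq:budget} and Theorem \ref{thm:J}.

For \cond{Z} we argue as in \cite{AFK}. The set $\{\tZ=0<Z_-\}$ is the graph of an $\FF$-stopping time $\eta>0$, and $\tau<\eta$ on $\{\eta<\infty\}$. Let $\Lambda$ be the $\FF$-compensator of $\I_{[\eta,\infty)}$. Then $\Lambda^\tau=(\Lambda-\I_{[\eta,\infty)})^\tau$ belongs to $\cL(Y)$, so it vanishes by Lemma \ref{lem:L} (ii). Hence
\[
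0=\E[\Lambda_\tau]=\E\int_0^\infty Z_{s-}\,d\Lambda_s=\E[Z_{\eta-}\I_{\{\eta<\infty\}}],
\]
and $\eta=\infty$ a.s.

For \cond{N}, let $\zeta=\inf\{t:p_t=0\}$ and $N=\I_{\{p_{\zeta-}>0\}}\I_{[\zeta,\infty)}$. Let $\Lambda$ now denote the compensator of $N$ under $\Pi$. By \eqref{eq:p1}, $N$ vanishes on $[0,|u|]$, and so does $\Lambda$. Apply Lemma \ref{lem:param} to $W=1+\Lambda_\infty-N_\infty$, for which $\hW_{|u|}=1$. It gives $(\Lambda-N)\circ\phi\in\cL(Y)$. But $N\circ\phi=0$, because $p(\xi)$ is positive. So $\Lambda\circ\phi=0$ by Lemma \ref{lem:L} (ii). For every $T$, therefore,
\[
0=\Pi[p_T\Lambda_T]=\Pi\Big[\int_0^Tp_{s-}\,d\Lambda_s\Big]=\Pi\Big[\int_0^Tp_{s-}\,dN_s\Big]=\Pi[p_{\zeta-}\I_{\{\zeta\le T\}}].
\]
This is \cond{N}.

Finally, under \cond{C} optional processes are predictable, so $\tZ=Z_-$ and \cond{Z} holds. Moreover $p$ is continuous by \eqref{eq:p1} and Lemma \ref{lem:Pi} (iii), so \cond{N} holds.
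\end{proof}

A complete market with continuous prices satisfies \cond{C}. With Proposition \ref{prop:complete} we obtain:

\begin{cor}\label{cor:market}
Suppose that the $\FF$-market is complete, and let $\xi$ be any marked time.
\begin{enumerate}[(i)]
\item $\Theta(\GG,\P)\neq\emptyset$ if and only if \cond{E}, \cond{S} and \cond{Z} hold.
\item NUPBR holds in $\GG$ if and only if \cond{J}, \cond{Z} and \cond{N} hold. If $S$ is continuous, it holds if and only if \cond{J} does.
\end{enumerate}
\end{cor}

\begin{rem}
The model with finite horizon $T$ is obtained by stopping $\FF$ at $T$ and replacing $\xi$ by $\partial$ on $\{\tau>T\}$. If $Z_T>0$, conditions \cond{S} and \cond{Z} are then automatic. Conditions \cond{E} and \cond{J} become $K_T\sim\nu$ and $K_T\ll\nu$ on $\U_T$. This gives the two equivalences stated in the introduction.
\end{rem}

\begin{rem}
Let $\X$ be a point. If $\tau$ is thin in the sense of \cite{ACJ}, that is $\Delta A_\tau>0$ on $\{\tau<\infty\}$, then \cond{J} holds. If $\tau$ is honest, then $K_t$ restricted to $[0,t)$ is a point mass, so \cond{J} forces $\tau$ to be thin. In a complete continuous market, an honest time therefore preserves NUPBR exactly when it is thin (compare \cite{FJS,ACDJ2}). In Example \ref{ex:three} (b), with $S=W$, NUPBR holds in $\GG$ but there is no equivalent local martingale measure.
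\end{rem}

In an incomplete market our conditions remain sufficient. They characterize the existence of one measure, or one deflator, which serves for all $\FF$-martingales. The next example shows that they cannot be recovered by testing every market with finitely many assets.

\begin{ex}\label{ex:circle}
Let $O$ be a dense open subset of the circle $[0,1)$, with Lebesgue measure $\lambda(O)<1$. Let $U$ be uniform on $[0,1)$, and let $\F_t$ be trivial for $t<1$ and equal to $\sigma(U)$ for $t\ge1$. Given $U$, let $\tau$ be uniform on $U+O$ (mod $1$). Then $\nu=\lambda$, and \cond{J}, \cond{S} and \cond{Z} hold. Conditions \cond{E} and \cond{N} fail, since $p_{1-}=1$ and $p_1(u)=\I_O(u-U)/\lambda(O)$. So $\cI(\P)=\emptyset$ and there is no deflator.

If $\lambda(B)\lambda(B')>0$, the function $v\mapsto\lambda(B\cap(B'-v))$ is continuous and not identically zero. Hence
\[
\P(U\in B,\ \tau\in B')=\frac1{\lambda(O)}\int_O\lambda(B\cap(B'-v))\,dv>0.
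\]
Thus $\P(U\in B|\tau)>0$ a.s.\ whenever $\lambda(B)>0$. A price process with $\Theta(\FF,\P)\ne\emptyset$ is of the form $S_0+\psi(U)\I_{[1,\infty)}$. The conditional law of $\psi(U)$ given $\tau$ has a.s.\ the same support as its law. So there is no arbitrage between the times $1-$ and $1$ in $\GG$, and $\Theta(\GG,\P)\ne\emptyset$ by the theorem of Dalang, Morton and Willinger \cite{DMW}.

Symmetrically, no martingale $\P(\tau\in B'|\F_t)$ with $\lambda(B')>0$ ever vanishes, although the conditional density of $\tau$ jumps to zero with positive probability. This answers in the negative a question in \cite[Remark 1.13]{AFK}.
\end{ex}

\section{Several default times}\label{sec:multi}

Let $\xi_n=(\tau_n,X_n)$, $n\ge1$, be marked times such that $\tau_n\uparrow\infty$ and $\tau_n<\tau_{n+1}$ on $\{\tau_n<\infty\}$. Any finite family of default times, simultaneous defaults included, can be put in this form: one orders the distinct values and marks each with the names that default then. Let $\GG^0=\FF$, and let $\GG^n$ be the enlargement of $\GG^{n-1}$ with $\xi_n$. Now $\GG$ denotes the smallest right-continuous filtration containing all the $\GG^n$. By \emph{step $n$} we mean the pair $(\GG^{n-1},\xi_n)$, and the objects attached to it carry a superscript $n$.

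If $G\in\G_t$, then $G\cap\{s<\tau_n\}\in\G^n_s$ for all $s>t$, as one checks on generators. Letting $s\downarrow t$,
\begin{equation}\label{eq:trace}
G\cap\{t<\tau_n\}\in\G^n_t\qquad\text{for all }G\in\G_t.
\end{equation}
Consequently, a $\GG^n$-local martingale stopped at $\tau_n$ is a $\GG$-local martingale.

\begin{thm}\label{thm:multi}
\begin{enumerate}[(i)]
\item A probability $\Q\sim\P$ belongs to $\cI(\P)$ if and only if every step satisfies \cond{E} and
\[
\frac{d\Q}{d\P}\Big|_{\G_\infty}=F\prod_{n\ge1}\frac{h^n(\xi_n)}{\kappa^n(\xi_n)}.
\]
Here $F$ is as in Theorem \ref{thm:all}, and $h^n$ is positive and $\GG^{n-1}$-optional with $\int h^n\,d\nu^n=1$.
\item If $\tau_n=\infty$ a.s.\ for some $n$, then $\cI(\P)\ne\emptyset$ if and only if every step satisfies \cond{E}, \cond{S} and \cond{Z}.
\item There is an $(\FF,\GG)$-deflator if and only if every step satisfies \cond{J}, \cond{Z} and \cond{N}.
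\end{enumerate}
\end{thm}

\begin{proof}
(i) We first show that $\Q\in\cI(\P)$ if and only if each $\GG^{n-1}$ is immersed in $\GG^n$ under $\Q$; such a reduction for ordered defaults appears in \cite{ES}. If each step is an immersion, an $\FF$-martingale is a $\GG^n$-martingale for all $n$, hence a $\GG$-local martingale with localizing sequence $(\tau_n)$. Conversely, let $\Q\in\cI(\P)$ and $W=f(\xi_1,\dots,\xi_n)M_\infty$, with $f$ bounded and $M$ a bounded $(\FF,\Q)$-martingale. Then $\E^\Q[W|\G_t]$ equals $f(\xi_1,\dots,\xi_n)M_t$ on $\{\tau_n\le t\}$. By \eqref{eq:trace} it is also $\G^n_t$-measurable on $\{t<\tau_n\}$. By a monotone class argument, $\GG^n$ is immersed in $\GG$, hence in $\GG^{n+1}$.

Let $\rho_n$ be the density of $\Q$ on $\G^n_\infty$. By Theorem \ref{thm:all}, step $n$ is an immersion if and only if it satisfies \cond{E} and $\rho_n=\rho_{n-1}h^n(\xi_n)/\kappa^n(\xi_n)$ for a suitable $h^n$. The necessity in (i) follows by martingale convergence. For the sufficiency, the partial products form a positive martingale in $n$ with mean $1$, whose limit has mean $1$. They therefore converge in $L^1$ and are equal to the $\rho_n$.

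(ii) The necessity follows from the above reduction and Theorem \ref{thm:exist}. For the sufficiency, that theorem provides the functions $h^n$, and the product in (i) has finitely many nontrivial factors.

(iii) Suppose that every step satisfies the conditions, and let $Y^n$ be the deflator \eqref{eq:Y} of step $n$. For $n\ge2$ we have $Z^n=1$ and $A^n=0$ on $[0,\tau_{n-1}]$, so $Y^n=1$ there. Thus $Y=\prod_nY^n$ is well defined. For a bounded $\FF$-martingale $M$, the process $Y^1\cdots Y^nM$ is a $\GG^n$-local martingale by induction. It coincides with $YM$ on $[0,\tau_n]$, so $YM$ is a $\GG$-local martingale.

Conversely, let $Y$ be a $(\GG^{n-1},\GG)$-deflator. By Theorem \ref{thm:defl} with $\HH=\GG$, step $n$ satisfies the three conditions. To continue the induction, it remains to find a $(\GG^n,\GG)$-deflator. Write $\tau=\tau_n$ and $\bar p=p^n(\xi_n)$, and set
\[
Y'=\bar p\,Y/Y^\tau .
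\]
Let $V$ be a $\GG^n$-martingale with $0\le V\le1$, and fix $T$. On the product space of step $n$, write $V_T=v\circ\phi$, with $v$ $\hG_T$-measurable and $0\le v\le1$. For $W=p^n_Tv$, Bayes' formula gives $\hW\circ\phi=(\bar pV)^T$, and $\hW_{|u|}\le1$ by \eqref{eq:p1}. As $T$ is arbitrary, Lemma \ref{lem:param} shows that $\bar pV-V^\tau\in\cL(Y)$. Now
\[
Y'V=V^\tau+\frac1{Y_\tau}\Big(Y(\bar pV-V^\tau)+V_\tau(Y-Y^\tau)\Big).
\]
The process in brackets is a $\GG$-local martingale vanishing on $[0,\tau]$, and $V^\tau$ is a $\GG$-martingale by \eqref{eq:trace}. Hence $Y'$ is a $(\GG^n,\GG)$-deflator.
\end{proof}

\begin{rem}
Song \cite{SongMulti} showed that viability passes through finitely many successive enlargements. Part (iii) adds the converse, with explicit conditions.

Part (ii) is false for infinitely many defaults. Let $\F_t=\sigma(\varepsilon_k,\ k\le t)$, where the $\varepsilon_k$ are independent symmetric signs. Take $\tau_n=n-1/2$ and $X_n=\varepsilon_n\theta_n$, where the $\theta_n$ are further independent signs with mean $1/3$. Every step satisfies \cond{E}, \cond{S} and \cond{Z}. If $\cI(\P)$ were not empty, it would contain a measure $\Q$ equal to $\P$ on $\F_\infty$. Under $\Q$ the $X_n\varepsilon_n$ would be bounded martingale differences, so their averages would tend to $0$. Under $\P$ they tend to $1/3$, a contradiction. For infinite sequences, part (i) describes $\cI(\P)$, but we do not have an explicit criterion for it to be non empty.
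\end{rem}

\end{document}
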